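# A short proof of Zupan's theorem on the Powell conjecture and reducing spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zupan proved that the Powell conjecture holds if and only if the reducing sphere complexes of the 3-sphere are connected. We give a short proof that studies only the stabilizer of one genus one summand. It uses the classical theorems of Waldhausen and Goeritz and textbook facts about mapping class groups.

## 1. Introduction

Let $S^3=V\cup_\Sigma W$ be the standard Heegaard splitting of genus $g\ge 2$. The *Goeritz group* $G_g$ consists of the isotopy classes of orientation-preserving homeomorphisms of $(S^3,V,W)$. As usual, we identify it with the subgroup of $\mathrm{Mod}(\Sigma)$ whose elements extend over both $V$ and $W$. Let $P_g\le G_g$ be generated by Powell's five elements [P], recalled in §2. The *Powell conjecture* says that $P_g=G_g$ for all $g\ge3$.

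A *reducing curve* is an essential simple closed curve in $\Sigma$ that bounds disks in both $V$ and $W$. The *reducing sphere complex* $\mathcal R_g$ is the subcomplex of the curve complex spanned by the reducing curves.

**Theorem 1** (Zupan [Z, Theorem 1.1]). *Let $n\ge3$. Then $P_g=G_g$ for all $3\le g\le n$ if and only if $\mathcal R_g$ is connected for all $3\le g\le n$. In particular, the Powell conjecture is true if and only if $\mathcal R_g$ is connected for all $g\ge3$.*

### Previous work

Zupan's is the only direct proof I know. It introduces an auxiliary complex of standard Heegaard diagrams, with two kinds of edges. It matches the components of that complex with the cosets of $P_g$, using a lemma that Freedman and Scharlemann prove by disk surgery [FS, Lemma 1.7]. It then matches them with the components of $\mathcal R_g$, by lifting paths from both sides of an arbitrary reducing curve.

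The conjecture was proved for $g=3$ in [FS], and again in [CKL] by way of Theorem 1. Iguchi's recent preprint [I] presents a proof in every genus, using multiparameter sweepouts and topological minimality. Together with the easy implication of Theorem 1, that also gives the equivalence, but by a far longer route. We use none of these results.

### What is new

Let $T_1,\dots,T_g\subset\Sigma$ be the standard one-holed tori, let $\mathrm{Stab}(T_g)$ be the stabilizer of $T_g$ in $G_g$, and put
$$H_g=\langle P_g,\ \mathrm{Stab}(T_g)\rangle .$$

**Theorem 2.** *Let $g\ge3$.*

**(A)** *The components of $\mathcal R_g$ are in bijection with the cosets $G_g/H_g$.*

**(B)** *If $P_{g-1}=G_{g-1}$, then $H_g=P_g$.*

*Proof of Theorem 1.* If $P_g=G_g$, then $H_g=G_g$, so $\mathcal R_g$ is connected by (A). Conversely, if $\mathcal R_g$ is connected and $P_{g-1}=G_{g-1}$, then $G_g=H_g=P_g$ by (A) and (B). Now induct, starting from Goeritz's theorem $P_2=G_2$. ∎

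The new step is (A). It has no inductive hypothesis, and its short proof replaces the auxiliary complex, the disk surgery and the path lifting. It leaves just one stabilizer to understand, and the Birman exact sequence handles that. As a by-product, Zupan's bijection between components of $\mathcal R_g$ and cosets of $P_g$ needs the conjecture only in genus $g-1$, not in every lower genus.

Part (B) is in substance the one-handle case of [FS, Lemma 1.5]; compare [S3, §3]. We prove it in full from Powell's generators. The factorization in Lemma 5(b) was found geometrically in [FS, Lemma 1.4] and [S2]. The link between such factorizations and the lantern relation is noted in [Z, §2].

## 2. Notation and quoted facts

All homeomorphisms preserve orientation, and we use the same letter for a homeomorphism and its isotopy class. We write $\tau_x$ for the Dehn twist about $x$. If an arc $e$ joins disjoint curves $x$ and $y$, their *band sum* along $e$ is the third boundary curve of the pair of pants obtained by thickening $x\cup e\cup y$.

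### Quoted facts

We use **Waldhausen's theorem** [W], that every Heegaard splitting of $S^3$ is standard, and **Goeritz's theorem** [G, S1], that $P_2=G_2$. Both are also used in [Z]. We also use four facts from [FM].

* **(F1)** The mapping class group of a sphere with $g$ marked points on the equator is generated by the half twists exchanging consecutive points [FM, §9.1].
* **(F2)** Collapsing the boundary circles of a surface to marked points kills only the subgroup generated by the boundary twists. For a one-holed torus $T$, the kernel of $\mathrm{Mod}(T)\to \mathrm{SL}_2(\mathbb Z)$ is generated by $\tau_{\partial T}$ [FM, §§2.2, 3.6].
* **(F3)** For a closed surface $F$ of genus at least two, there is the Birman exact sequence
$$1\to\pi_1(F,p)\to\mathrm{Mod}(F,p)\to\mathrm{Mod}(F)\to1 .$$
A loop through $p$ that is the core of an annulus with boundary $y\cup z$ maps to $(\tau_y\tau_z^{-1})^{\pm1}$ [FM, §4.2].
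* **(F4)** Join three boundary circles of a four-holed sphere pairwise by disjoint arcs. The product of the twists about the three band sums, in one of the two cyclic orders, equals the product of the four boundary twists. This is the lantern relation [FM, §5.1].

### The standard surface

Write $\Sigma=S\cup T_1\cup\dots\cup T_g$, where $S$ is a sphere with $g$ holes evenly spaced along the equator and each $T_i$ is an unknotted one-holed torus. Each $T_i$ contains a *dual pair* $(a_i,b_i)$: two curves crossing once, the first bounding a disk in $V$ and the second a disk in $W$.

Let $i\ne j$, $x\in\{a_i,b_i,\partial T_i\}$ and $y\in\{a_j,b_j\}$. A *bridge* from $x$ to $y$ is an arc $e$ joining them, with interior disjoint from $x\cup y$, that meets $S$ in a single properly embedded arc. Let $z$ be the band sum along $e$, and set
$$E(x,e,y)=\tau_x\tau_y\tau_z^{-1}.$$
We call this a *foot slide* if $(x,y)$ is $(a_i,b_j)$ or $(b_i,a_j)$, and a *bubble slide* if $x=\partial T_i$. The formula is symmetric in $x$ and $y$, so every foot slide can be written as $E(a_i,e,b_j)$.

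### Powell's elements

These are as follows (see [P] or [FS, §§1–2]).

* $\omega$ is supported in $T_1$ and gives it a half turn. It reverses $a_1$ and $b_1$, and $\omega^2=\tau_{\partial T_1}^{\pm1}$.
* $\eta$ is the rotation taking each $(T_i,a_i,b_i)$ to $(T_{i+1},a_{i+1},b_{i+1})$, with indices mod $g$.
* $\eta_{12}$ exchanges $(T_1,a_1,b_1)$ and $(T_2,a_2,b_2)$ by a half twist along the equator.
* $\theta=E(a_1,e,b_2)$ slides one foot of the first handle along a bridge $e$, around $b_2$, and back.
* $\nu=E(\partial T_1,e',a_2)$ slides all of $T_1$ along a bridge $e'$, around $a_2$, and back.

The last two formulas are the usual ones for pushing a hole around a loop. By (F2) and (F3), the motions determine them up to inversion and a power of $\tau_x$. For $\nu$, this is a power of $\omega^2$, which does not affect $P_g$. For $\theta$, the exponent is forced, because $E(a_1,e,b_2)$ lies in $G_g$ and no nonzero power of $\tau_{a_1}$ does. (In each handlebody, one of $a_1,b_2$ bounds a disk and the other cobounds an annulus with $z$, so $E(a_1,e,b_2)$ extends.)

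We write $\omega_i=\eta^{i-1}\omega\eta^{1-i}$ for the half turn of $T_i$.

## 3. Proof of (A)

A *bubble* is a one-holed torus in $\Sigma$ bounded by a reducing curve.

**Lemma 3.**

(a) *Each side of a reducing curve contains a bubble in its interior.*

(b) *If $B$ and $B'$ are disjoint bubbles, some $f\in G_g$ satisfies $f(T_g)=B$ and $f(T_1)=B'$.*

*Proof.* Disjoint reducing curves lie on disjoint reducing spheres, which express the splitting as a connected sum of splittings of $S^3$. By Waldhausen's theorem, a complementary piece of $\Sigma$ of genus $h$ therefore contains $h$ disjoint dual pairs. Their regular neighborhoods are $h$ disjoint bubbles. This proves (a).

For (b), the same observation extends $B,B'$ to $g$ disjoint bubbles $B_1=B',B_2,\dots,B_g=B$, each containing a dual pair. Their complement is a sphere with $g$ holes. So some homeomorphism $f$ of $\Sigma$ takes each $T_i$ to $B_i$, and $(a_i,b_i)$ to the dual pair in $B_i$. For each handlebody, $f$ takes a complete meridian system to another one. Hence $f\in G_g$. ∎

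Now let $g\ge3$, $G=G_g$ and $H=H_g$. Let $\mathcal R^0$ be the component of $\mathcal R_g$ containing the disjoint curves $\partial T_i$. The elements $\omega,\eta,\eta_{12}$ permute these curves, while $\theta$, $\nu$ and $\mathrm{Stab}(T_g)$ fix $\partial T_g$. So $H$ preserves $\mathcal R^0$, and we have a map
$$G/H\longrightarrow\pi_0(\mathcal R_g),\qquad fH\longmapsto f(\mathcal R^0).$$
By Lemma 3, every bubble has the form $f(T_g)$, and every reducing curve is disjoint from a bubble. So the map is onto. To show that it is injective, we color bubbles and curves by cosets.

*Coloring bubbles.* Give the bubble $f(T_g)$ the color $fH$. This is well defined because $\mathrm{Stab}(T_g)\le H$. Disjoint bubbles have the same color: by Lemma 3(b) they can be written as $f(T_g)$ and $f(T_1)=f\eta(T_g)$, and $\eta\in H$.

*Coloring curves.* Let $c$ be a reducing curve. There are bubbles on both sides of $c$, and bubbles on opposite sides are disjoint. Hence all bubbles disjoint from $c$ have the same color, which we assign to $c$. This rule is equivariant under homeomorphisms representing elements of $G$. In particular, isotopic curves have the same color.

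*Color is constant on components.* If $c$ and $c'$ are disjoint reducing curves, a bubble on the side of $c$ away from $c'$ misses both. So $c$ and $c'$ have the same color.

The component $f(\mathcal R^0)$ contains $f(\partial T_1)$, which misses $f(T_g)$ and so has color $fH$. Thus the component determines the coset. This proves (A). ∎

## 4. Proof of (B)

The next two lemmas hold for all $g\ge2$. Let $K_g\le G_g$ consist of the elements that permute $T_1,\dots,T_g$.

**Lemma 4.** $K_g=\langle\omega,\eta,\eta_{12}\rangle$.

*Proof.* These three elements lie in $K_g$. Conversely, let $f\in K_g$. Collapse each $T_i$ to a marked point. The conjugates $\eta^i\eta_{12}\eta^{-i}$ induce the half twists in (F1). After multiplying $f$ by a word in these conjugates and isotoping, we may therefore assume that $f$ is the identity on $S$.

The kernels of $H_1(T_i)\to H_1(V)$ and $H_1(T_i)\to H_1(W)$ are spanned by $a_i$ and $b_i$ respectively. Since $f$ preserves both kernels and the orientation, it acts on $H_1(T_i)$ as $\pm I$. By (F2), $f|_{T_i}$ is a power of $\omega_i$. So $f$ is a product of powers of the $\omega_i$. ∎

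**Lemma 5.**

(a) *Any two foot slides are conjugate by an element of $K_g$.*

(b) *Every bubble slide is a product of two foot slides.*

*Consequently, $P_g$ contains all foot slides and bubble slides, and is generated by $\omega,\eta,\eta_{12},\theta$.*

*Proof.* (a) Consider $E(a_i,e,b_j)$ and $E(a_k,e',b_l)$. The arcs $e\cap S$ and $e'\cap S$ each join two different boundary circles of $S$. So some homeomorphism of $S$ takes the first arc to the second, with $\partial T_i\mapsto\partial T_k$ and $\partial T_j\mapsto\partial T_l$. Extend it over the tori so that it permutes the standard dual pairs. This gives an element of $K_g$. After conjugating by it, we may assume that $(i,j)=(k,l)$ and $e\cap S=e'\cap S$.

Cutting $T_i$ along $a_i$ gives a pair of pants. Hence, up to twists about $\partial T_i$ and isotopy with one end sliding on $a_i$, the arc $e\cap T_i$ is determined by the side from which it reaches $a_i$. Now $\omega_i$ exchanges the two sides, and $\omega_i^2=\tau_{\partial T_i}^{\pm1}$. So a power of $\omega_i$ takes $e\cap T_i$ to $e'\cap T_i$. In the same way, a power of $\omega_j$ matches the arcs in $T_j$.

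(b) The idea is that sliding a handle amounts to sliding its two feet in turn. Consider $E(c,e,y)=\tau_c\tau_y\tau_z^{-1}$, where $c=\partial T_i$. Put $x=a_i$ if $y=b_j$, and $x=b_i$ if $y=a_j$.

Cutting $T_i$ along $x$ gives a pair of pants bounded by $c$ and two copies $x_1,x_2$ of $x$. Its union with the pair of pants bounded by $c,y,z$ is a four-holed sphere with boundary $x_1,x_2,y,z$. Extend two parallel copies of $e$ into $T_i$ to get disjoint bridges $e_1,e_2$ ending on $x_1,x_2$. Let $z_1,z_2$ be the band sums along them. The curve $c$ is the band sum of $x_1$ and $x_2$ along an arc in $T_i$ that misses $e_1\cup e_2$. By (F4), after exchanging the indices $1,2$ if necessary,
$$\tau_c\,\tau_{z_1}\tau_{z_2}=\tau_x^2\,\tau_y\,\tau_z .$$
The twists on the right commute with all the twists in this equation. Therefore
$$\tau_c\tau_y\tau_z^{-1}=(\tau_x\tau_y\tau_{z_2}^{-1})(\tau_x\tau_y\tau_{z_1}^{-1})=E(x,e_2,y)\,E(x,e_1,y).$$

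The last assertion follows from (a), (b) and Lemma 4, since $\theta$ is a foot slide and $\nu$ is a bubble slide. ∎

We now prove (B). Let $g\ge3$ and assume $P_{g-1}=G_{g-1}$. We must show that $\mathrm{Stab}(T_g)\le P_g$.

Collapse $T_g$ to a point $p$. The resulting surface $\Sigma'$, with the triples $(T_i,a_i,b_i)$ for $i<g$, is the standard genus $g-1$ Heegaard surface. It is the summand cut off by the reducing sphere through $\partial T_g$. Let $M\le\mathrm{Mod}(\Sigma',p)$ be the preimage of $G_{g-1}$. By (F3), there is an exact sequence
$$1\to\pi_1(\Sigma',p)\to M\to G_{g-1}\to1 .$$

Disks with the same boundary in a handlebody are isotopic, so each element of $\mathrm{Stab}(T_g)$ has an extension to $S^3$ that preserves this reducing sphere. Collapsing therefore defines a homomorphism
$$\rho:\mathrm{Stab}(T_g)\to M .$$
By (F2), an element of $\ker\rho$ has a representative supported in $T_g$. Hence $\ker\rho\le K_g\le P_g$. It now suffices to show that the subgroup
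$$N=\rho\big(P_g\cap\mathrm{Stab}(T_g)\big)$$
is all of $M$. We check the two ends of the exact sequence.

*$N$ maps onto $G_{g-1}$.* By hypothesis and Lemma 5, $G_{g-1}$ is generated by its elements $\omega,\eta,\eta_{12},\theta$. Isotope the first three in the planar part of $\Sigma'$ to be the identity near $p$, and choose the bridge of $\theta$ to miss $p$. Extend all four over $T_g$ by the identity. The first three extensions permute the triples $(T_i,a_i,b_i)$, so they lie in $K_g$. The fourth is a foot slide of $\Sigma$. By Lemmas 4 and 5, all four lie in $P_g\cap\mathrm{Stab}(T_g)$.

*$N$ contains $\pi_1(\Sigma',p)$.* For $j<g$, choose disjoint bridges $e_j$ from $\partial T_g$ to the points $a_j\cap b_j$, with interiors missing $a_j\cup b_j$. In $\Sigma'$, the complement of the graph $\bigcup_{j<g}(e_j\cup a_j\cup b_j)$ is an open disk. So $\pi_1(\Sigma',p)$ is generated by the loops $e_j\,y\,e_j^{-1}$ with $j<g$ and $y\in\{a_j,b_j\}$.

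For such a loop, the bubble slide $E(\partial T_g,e_j,y)$ preserves $T_g$, and it lies in $P_g$ by Lemma 5. Its image under $\rho$ is $\tau_y\tau_z^{-1}$. The pair of pants bounded by $\partial T_g,y,z$ collapses to an annulus whose core through $p$ represents $e_j\,y\,e_j^{-1}$. By (F3), this loop lies in $N$.

Thus $N=M$. This proves (B), and with it Theorems 2 and 1. ∎

**Remark.** The hypothesis of (B) was used only to show that $N$ maps onto $G_{g-1}$. Scharlemann's stable Powell theorem [S3] gives this unconditionally: every element of $G_{g-1}$, isotoped to fix a disk and extended by the identity over a new standard handle, lies in $P_g$. If one quotes that much deeper result, the argument above gives a bijection $\pi_0(\mathcal R_g)\cong G_g/P_g$ for each $g\ge3$ separately. Theorem 1 does not need it.

## References

[CKL] S. Cho, Y. Koda and J. H. Lee, *The Powell Conjecture for the genus-three Heegaard splitting of the 3-sphere*, arXiv:2402.07438.

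[FM] B. Farb and D. Margalit, *A Primer on Mapping Class Groups*, Princeton University Press, 2012.

[FS] M. Freedman and M. Scharlemann, *Powell moves and the Goeritz group*, arXiv:1804.05909.

[G] L. Goeritz, *Die Abbildungen der Brezelfläche und der Vollbrezel vom Geschlecht 2*, Abh. Math. Sem. Univ. Hamburg 9 (1933), 244–259.

[I] D. Iguchi, *A proof of Powell's conjecture on the Goeritz group of $S^3$*, arXiv:2605.21905.

[P] J. Powell, *Homeomorphisms of $S^3$ leaving a Heegaard surface invariant*, Trans. Amer. Math. Soc. 257 (1980), 193–216.

[S1] M. Scharlemann, *Automorphisms of the 3-sphere that preserve a genus two Heegaard splitting*, Bol. Soc. Mat. Mexicana (3) 10 (2004), 503–514.

[S2] M. Scharlemann, *One Powell generator is redundant*, arXiv:1908.00479.

[S3] M. Scharlemann, *Powell's conjecture on the Goeritz group of $S^3$ is stably true*, Algebr. Geom. Topol. 25 (2025), 3775–3787.

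[W] F. Waldhausen, *Heegaard-Zerlegungen der 3-Sphäre*, Topology 7 (1968), 195–203.

[Z] A. Zupan, *The Powell conjecture and reducing sphere complexes*, J. London Math. Soc. (2) 101 (2020), 328–348; arXiv:1906.07664.
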